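\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{claim}{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cut}{\operatorname{cut}}
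\newcommand{\ud}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lifts and lower Ricci curvature bounds]{Lifts of Newtonian maps and removable singularities for lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a map of finite $2$-energy on a compact $\RCD(K,N)$ space pulls back every residually finite covering of its compact target to a branched covering that is again $\RCD(K,N)$. There is no branching when the deck group is torsion free. For an aspherical polyhedron with residually finite fundamental group and $p\ge2$, this identifies the $p$-quasihomotopy classes of Newtonian maps with the ordinary homotopy classes, and each class contains a minimizer of the $p$-energy. The exponent $2$ is optimal, and the domain may be collapsed. The proof includes a sharp theorem on removable singularities: a lower Ricci curvature bound extends across singular sets of codimension greater than two.
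\end{abstract}
\maketitle

\section{Introduction}

\subsubsection*{Background and setting}
To minimize an energy in a homotopy class one must know how much topology a discontinuous map of finite energy carries. On a manifold, a $W^{1,p}$ map with $p\ge2$ induces a homomorphism of fundamental groups that is stable under weak convergence. This is due to R.~Schoen and S.-T.~Yau \cite{SY}, F.~Burstall \cite{Bu} and B.~White \cite{Wh}. Such a map also lifts locally to coverings of the target; see F.~Bethuel and X.~Zheng \cite{BZ} for the circle and F.~Bethuel and D.~Chiron \cite{BC} for general targets. The proofs use the smooth structure of the domain, most often by restricting the map to generic surfaces.

E.~Soultanis \cite{S0,S1} took up the problem for Newtonian maps $u\in N^{1,p}(X;Y)$ on doubling spaces with a Poincar\'e inequality. He calls two maps \emph{$p$-quasihomotopic} if they are joined by a homotopy that is continuous outside open sets of arbitrarily small $p$-capacity. He obtains a minimizer in each class when the target is aspherical with Noetherian or torsion free hyperbolic fundamental group. These classes need not have any relation to the topology of $X$. Two questions are left open in \cite[Section 5.2]{S1}: when does $u$ induce a homomorphism $\pi_1(X)\to\pi_1(Y)$, and when is the part of $\pi_1(Y)$ seen by $u$ finitely generated?

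A Poincar\'e inequality is not enough, even on a disc. For the measure $|x|^\alpha\ud x$ with $\alpha>\max\{0,p-2\}$, the map $x/|x|$ has finite $p$-energy and does not lift to $\R$. We show that a lower bound on the Ricci curvature is enough, once branched coverings are admitted.

\bigskip\noindent Let $K\in\R$ and $1<N<\infty$. Our domain $(X,d,\mu)$ is a compact $\RCD(K,N)$ space. The class includes compact Alexandrov spaces and compact Gromov--Hausdorff limits, collapsed or not, of manifolds with uniform lower Ricci and upper dimension bounds. The target $Y$ is a compact length space, and $\phi:\widehat Y\to Y$ is a connected regular covering with deck group $\Gamma$ and the lifted length metric. We write $Z_r$ for the open $r$-neighbourhood of a set $Z$. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a compact $\RCD(K,N)$ space, let $\Gamma$ be residually finite, and let $u\in N^{1,p}(X;Y)$ with $2\le p<\infty$. There are an $\RCD(K,N)$ space $\widehat X$ and a subgroup $\Gamma_u\le\Gamma$, acting properly on $\widehat X$ by measure preserving isometries, with the following properties.
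\begin{itemize}
\item[(1)] $\widehat X/\Gamma_u=X$. Outside a closed set $Z\subset X$ with $\mu(Z_r)=o(r^2)$, the projection $\pi:\widehat X\to X$ is a covering that locally preserves distance and measure.
\item[(2)] There is a $\Gamma_u$-equivariant map $\hat u\in N^{1,p}_{loc}(\widehat X;\widehat Y)$ with $\phi\circ\hat u=u\circ\pi$.
\item[(3)] $\Gamma_u$ is finitely generated, and it is finite if $K>0$.
\item[(4)] If $\Gamma$ is torsion free, one can take $Z=\varnothing$.
\end{itemize}
\end{theorem}

\noindent Residually finite groups include the finite groups, the polycyclic groups, the finitely generated linear groups and the fundamental groups of compact $3$-manifolds. For homotopy classes we obtain the following consequence.

\begin{theorem}\label{homotopy}
Let $X$ be a compact $\RCD(K,N)$ space and $2\le p<\infty$. Suppose that $Y$ is semilocally simply connected and that $\pi_1(Y)$ is torsion free and residually finite.
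\begin{itemize}
\item[(1)] Every $u\in N^{1,p}(X;Y)$ lifts to a locally Newtonian map of the universal covers. The lift is equivariant under a homomorphism $u_*:\pi_1(X)\to\pi_1(Y)$, which is unique up to conjugation.
\item[(2)] If $u_k\to u$ in $L^p$ and $\sup_k\int g_{u_k}^p\ud\mu<\infty$, then $(u_k)_*$ is conjugate to $u_*$ for all large $k$.
\item[(3)] Suppose that $Y$ is aspherical and is a closed Riemannian manifold or a finite Euclidean simplicial complex. Then every $p$-quasihomotopy class contains a Lipschitz map, and this sets up a bijection with the homotopy classes of continuous maps $X\to Y$. Every $p$-quasihomotopy class contains a minimizer of $\int g_u^p\ud\mu$.
\end{itemize}
\end{theorem}

\noindent For instance, every $u\in N^{1,2}(X;S^1)$ equals $ve^{if}$ with $v:X\to S^1$ Lipschitz and $f\in N^{1,2}(X)$.

The lifting statements fail for $p<2$, as the longitude map $S^2\to S^1$ shows. Branching cannot be avoided in Theorem \ref{main}. The spherical suspension of $\R P^2$ is a simply connected $\RCD(2,3)$ space, and its projection onto $\R P^2$ has finite $p$-energy for $p<3$. This map lifts to $S^2$ only after passing to the branched double cover $\widehat X=S^3$.

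\bigskip\noindent For smooth domains, the relation between $p$-quasihomotopy and induced homomorphisms is studied in \cite{S2}. For maps from surfaces into metric spaces see \cite{MVW}. A.~Mondino and G.~Wei \cite{MW} proved that an $\RCD(K,N)$ space has a universal cover and that its unbranched coverings are $\RCD(K,N)$. J.~Wang \cite{Wa} proved that the universal cover is simply connected. We know of no earlier lifting theorem for Sobolev maps on these spaces, even for the target $S^1$.

\subsection{Tools}
The proof rests on two results. The first does not involve maps. Call a locally compact separable metric measure space \emph{locally $\RCD(K,N)$} if each point has a neighbourhood that is isometric, by a measure preserving map, to an open subset of an $\RCD(K,N)$ space. An incomplete $n$-manifold with $\operatorname{Ric}\ge K$ is an example, with $N=n$.

\begin{theorem}\label{remove}
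Let $(M,d,\mu)$ be a connected, locally $\RCD(K,N)$ length space of finite measure. Suppose there are compactly supported Lipschitz functions $\xi_j:M\to[0,1]$ and exponents $q_j\in(2,9/4]$ such that $\xi_j\to1$ in measure and
\begin{equation}\label{thin}
\frac1{q_j-2}\int_M|\nabla\xi_j|^{q_j}\ud\mu\to0.
\end{equation}
Then the metric completion $\overline M$, with the measure $\mu$, is an $\RCD(K,N)$ space.

Such functions exist if $\overline M$ is compact and $Z=\overline M\setminus M$ satisfies $\mu(Z_r)=o(r^2)$.
\end{theorem}

\noindent The condition $o(r^2)$ cannot be relaxed to $O(r^2)$, because a flat surface with a cone angle $4\pi$ is not an $\RCD$ space. Condition (\ref{thin}) also holds when $\overline M$ is compact and $Z$ has zero $q$-capacity for some $q>2$. For example, take a metric on a closed $n$-manifold that is comparable to a smooth one, and is smooth with $\operatorname{Ric}\ge K$ outside a closed set of Hausdorff dimension less than $n-2$. The completion of its smooth part is $\RCD(K,n)$.

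Earlier criteria of this kind assume a stratified conical structure \cite{BKMR}, gradient bounds for eigenfunctions \cite{Ho}, or control of the geometry near $Z$ together with higher codimension or gradient estimates \cite{DWWW,HS}. Theorem \ref{remove} assumes no doubling condition, Poincar\'e inequality or gradient estimate near $Z$.

\bigskip\noindent The second result produces the closed set $Z$. Put
\[ \sigma=\tfrac1{100}\inf\{d(z,\gamma z):z\in\widehat Y,\ \gamma\in\Gamma\setminus\{1\}\}>0. \]

\begin{theorem}\label{small}
There is $\varepsilon=\varepsilon(K,N)>0$ with the following property. Let $X$ be a compact $\RCD(K,N)$ space, $\Gamma$ residually finite and $u\in N^{1,2}(X;Y)$. If $B$ is a ball of radius $r\le\min\{1,\diam(X)/4\}$ and
\[ r^2\dashint_{2B}g_u^2\,\ud\mu\le\varepsilon^2\sigma^2, \]
then $u$ has a Newtonian lift to $\widehat Y$ on $\frac1{32}B$.
\end{theorem}

\noindent The map $u$ solves no equation here, and its discontinuities may be dense in $B$.

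\subsection{Outline of approach}

\subsubsection*{Section 2: Preliminaries} We list the facts used about $\RCD$ spaces and Newtonian maps.

\subsubsection*{Section 3: Equations with bounded flux} Cutting off Bochner's inequality for a harmonic function $f$ at distance $r$ from $Z$ costs about $r^{-2}\int_{Z_r}|\nabla f|^2$. A priori $|\nabla f|$ may be of size $1/r$, so this argument needs codimension four, or about three if Kato's inequality is used. We replace the Laplacian by an operator that agrees with it for $|\nabla f|\le T$ and whose flux is essentially bounded by $2T$. The cost then becomes $Tr^{-2}\mu(Z_r)$, up to a logarithm, whatever the size of $\nabla f$.

The underlying Bochner identity for quasilinear operators is classical; see \cite{CiM,Sa}, and \cite{BV} for the $p$-Laplacian on $\RCD$ spaces. That problems of linear growth can preserve Lipschitz bounds is known from \cite{CCN}. Our contribution is the use of such equations to cross a singular set.

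\subsubsection*{Section 4: Removable singularities} For Lipschitz data, the solutions of the modified equation have gradient at most $T$ in the limit. The limit therefore solves the linear equation. This gives enough Lipschitz functions in the domain of the Laplacian to prove Theorem \ref{remove}.

\subsubsection*{Section 5: Lifts} Lipschitz truncations of $u$ define finite coverings of large open subsets of $X$. Finiteness of the $2$-energy yields (\ref{thin}) along a sequence of truncations. Solving the modified equation on these coverings selects a sheet and proves Theorem \ref{small}. Theorem \ref{main} follows by combining it with Theorem \ref{remove}.

\subsubsection*{Section 6: Stability} We deduce Theorem \ref{homotopy}.

\subsubsection*{Final remark} The cost of the cut-off is paid on every sheet of a covering. We therefore work with finite coverings, and use residual finiteness to pass to infinite ones. We do not know whether this hypothesis can be dropped.

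\section{Preliminaries}

Integrals are taken with respect to $\mu$ unless another variable is shown. We write $\cut(t)=\min\{1,\max\{0,t\}\}$.

\subsection{$\RCD$ spaces}
We use the following characterization \cite{AGS,EKS,AMS,CM}. A complete separable length space with a measure of full support is $\RCD(K,N)$ if
\begin{itemize}
\item $\mu(B(x_0,r))\le Ce^{Cr^2}$ for some $x_0$ and $C$;
\item $W^{1,2}$ is a Hilbert space;
\item each $f\in W^{1,2}$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative;
\item for $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$, and $0\le\psi\in D(\Delta)$ with $\psi,\Delta\psi\in L^\infty$,
\begin{equation}\label{BE}
\frac12\int|\nabla f|^2\Delta\psi\ge\int\psi\Big(\frac{(\Delta f)^2}N+\ip{\nabla f}{\nabla\Delta f}+K|\nabla f|^2\Big).
\end{equation}
\end{itemize}
Such a space is proper and geodesic and satisfies the Bishop--Gromov inequality. It is compact if $K>0$. The space $W^{1,2}$ is the Newtonian space $N^{1,2}$, and Lipschitz functions are dense in it. We also need the following facts, in which the constants depend only on $K$, $N$ and an upper bound for the radii.

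\begin{itemize}
\item[(F1)] The Poincar\'e inequality $\dashint_B|f-f_B|\le Cr\dashint_B|\nabla f|$ holds on balls of radius $r$. It also holds for maps into Banach spaces and their upper gradients \cite{Ra,HKST}.
\item[(F2)] The heat semigroup is conservative and $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ \cite{Sav}. For $t\le1$ its kernel satisfies \cite{JLZ}
\[ \mathsf p_t(x,y)+\sqrt t\,|\nabla_y\mathsf p_t(x,y)|\le C\mu(B(x,\sqrt t))^{-1}e^{-d(x,y)^2/(5t)}. \]
\item[(F3)] For a ball $B$ of radius $r$ there is a Lipschitz function $\chi\in D(\Delta)$ with compact support in $B$, such that $0\le\chi\le1$, $\chi=1$ on $\frac12B$ and $r|\nabla\chi|+r^2|\Delta\chi|\le C$ \cite{MN}.
\end{itemize}

We use two standard consequences of (F1) \cite{HK,HKST}. A uniformly bounded sequence of Sobolev functions with gradients bounded in $L^1$ subconverges almost everywhere. If $f$ satisfies the Poincar\'e inequality on small balls with some $g\in L^s$ in place of $|\nabla f|$, where $1<s<\infty$, then $f$ has a representative in $N^{1,s}_{loc}$. If $g$ is bounded, this representative is locally $C\|g\|_\infty$-Lipschitz.

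\subsection{Second order calculus}
For a Sobolev function $f$ we write
\[ w=|\nabla f|,\qquad \nu=\nabla f/w, \]
with $\nu=0$ where $w=0$. By \cite[Section 3.3]{Gi}, each $f\in D(\Delta)$ has a symmetric Hessian $H\in L^2$, depending continuously on $f$ in the graph norm. Moreover $w\in W^{1,2}$ and $\nabla w=H\nu$.

\begin{lemma}\label{bochner}
Let $f\in D(\Delta)$ and let $\eta\ge0$ be Lipschitz with compact support. Let $c\ge0$ be a $C^1$ function on $[0,\infty)$ with $c(t)$ and $(1+t)c'(t)$ bounded, and put $\zeta=\eta\,c(w)$. Then
\begin{equation}\label{B}
\int\big(\zeta(\Delta f)^2+\Delta f\ip{\nabla f}{\nabla\zeta}\big)\ge\int\big(\zeta(\Theta+Kw^2)+w\ip{\nabla w}{\nabla\zeta}\big)
\end{equation}
holds with $\Theta=|H|^2$ and with $\Theta=(\Delta f)^2/N$.
\end{lemma}
\begin{proof}
Suppose first that $f$ is bounded and Lipschitz with $\Delta f\in W^{1,2}$. Then $\zeta$ is a bounded nonnegative Sobolev function. After an integration by parts, (\ref{B}) is the improved Bochner inequality \cite[Theorem 3.3.8]{Gi} in the first case, and follows from (\ref{BE}) in the second.

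Such functions are dense in $D(\Delta)$. The terms of (\ref{B}) containing $c'$ are quadratic in $(\Delta f,H)$, with coefficient $\eta\,wc'(w)\,\nu\otimes\nu$. This coefficient and $c(w)$ are bounded continuous functions of $\nabla f$. Hence every term passes to the limit.
\end{proof}

On a locally $\RCD(K,N)$ space, a function $f\in W^{1,2}_{loc}$ with $\Delta f\in L^2_{loc}$ becomes an element of $D(\Delta)$ on a model space after multiplication by a function from (F3). By a partition of unity, (\ref{B}) then holds for $f$ with $\Theta=|\nabla w|^2$ and with $\Theta=(\Delta f)^2/N$.

\subsection{Newtonian maps and coverings}
We refer to \cite{HKST} for Newtonian maps and their minimal weak upper gradients $g_u$. Curves are rectifiable and nonconstant, and ``almost every curve'' refers to the $2$-modulus.

The space $\widehat Y$ is proper and $\Gamma$ is finitely generated. The map $\phi$ preserves distances smaller than $50\sigma$. A \emph{lift} of $u$ on an open set is a map $\hat u\in N^{1,2}_{loc}$ into $\widehat Y$ with $\phi\circ\hat u=u$. The next lemma is a form of facts from \cite[Section 4]{S1}.

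\begin{lemma}\label{unique}
A measurable map $\hat u$ with $\phi\circ\hat u=u$ that is continuous along almost every curve is a lift, and $g_{\hat u}=g_u$. On a connected open set, two lifts that agree on a set of positive measure agree almost everywhere. Any two lifts on such a set differ by an element of $\Gamma$.
\end{lemma}
\begin{proof}
Continuous lifts of curves preserve length, so $u$ and $\hat u$ have the same weak upper gradients. Local integrability of $\hat u$ follows from (F1). For two lifts, the Sobolev function $\min\{\sigma,d(\hat u,\hat u')\}$ takes only the values $0$ and $\sigma$. Its gradient vanishes, so it is constant by (F1). The last claim follows because $\Gamma$ is countable.
\end{proof}

\section{Equations with bounded flux}

In this section $M$ is a locally $\RCD(K,N)$ space.

\begin{definition}
For $T\ge1$ and $0<\kappa<1$, fix a smooth concave function $A$ on $[0,\infty)$ with $A(t)=t$ for $t\le T$ and $A'(t)=\kappa$ for $t\ge2T$. Set $a(t)=A(t)/t$ and $\Phi(t)=\int_0^tA(s)\,\ud s$.
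\end{definition}

\noindent Concavity gives $A(t)\le2T+\kappa t$ and
\begin{equation}\label{A}
\begin{gathered}
\kappa\le A'\le a\le1,\qquad a(t)\le\frac{3T}{1+t}+\kappa,\\
\max\{\kappa t^2,\ t\min\{t,T\}\}\le tA(t)\le2\Phi(t)\le t^2.
\end{gathered}
\end{equation}
We study weak solutions $f\in W^{1,2}_{loc}(M)$ of
\begin{equation}\label{eq}
\dv(a(w)\nabla f)=h.
\end{equation}
The first lemma uses the heat flow in place of difference quotients, as in the flow interchange method of \cite{MMS}.

\begin{lemma}\label{reg}
If $f$ solves (\ref{eq}) with $h\in L^2_{loc}$, then $\Delta f\in L^2_{loc}$.
\end{lemma}
\begin{proof}
We may assume that $f\in W^{1,2}$ is defined on an $\RCD(K,N)$ space and solves (\ref{eq}) near the support of a function $\chi$ from (F3). Constants in this proof are independent of $t\in(0,1]$. Put
\[ v=\chi f,\qquad y=\chi(f-P_tf),\qquad D_t=\int_0^t\|\Delta P_sv\|_2^2\,\ud s<\infty. \]
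Differentiating $P_{t-s}(\chi P_sf)$ in $s$ gives
\[ y=v-P_tv+\int_0^tP_{t-s}\omega_s\,\ud s,\qquad\omega_s=P_sf\,\Delta\chi+2\ip{\nabla\chi}{\nabla P_sf},\qquad\|\omega_s\|_2\le C. \]
The function $s\mapsto\|\Delta P_sv\|_2$ is nonincreasing, so
\[ \int\ip{\nabla v}{\nabla(v-P_tv)}=\int_0^t\|\Delta P_{s/2}v\|_2^2\,\ud s\ge D_t. \]
It follows that $\|y\|_2\le\sqrt{tD_t}+Ct$ and $\int\ip{\nabla v}{\nabla y}\ge D_t-C\sqrt{tD_t}$. Hence
\begin{equation}\label{r1}
\int\ip{\nabla f}{\nabla(\chi y)}=\int\ip{\nabla v}{\nabla y}+\int y\,\omega_0\ge D_t-C\sqrt{tD_t}-Ct.
\end{equation}

Next let $U_0=(a(w)-\kappa)\nabla f$ and $\Phi_0(s)=\Phi(s)-\kappa s^2/2$. The function $\Phi_0$ is convex with $0\le\Phi_0'(s)\le s$. By (F2) and Jensen's inequality,
\[ \ip{U_0}{\nabla f-\nabla P_tf}\ge\Phi_0(w)-\Phi_0(|\nabla P_tf|)\ge\Phi_0(w)-P_t\big(\Phi_0(w)+Ctw^2\big). \]
Multiply by $\chi^2$ and integrate. Since $\|P_t\chi^2-\chi^2\|_\infty\le Ct$, we get
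\begin{equation}\label{r2}
\int\ip{U_0}{\nabla(\chi y)}\ge-Ct-C\|y\|_2.
\end{equation}
Testing (\ref{eq}) with $\chi y$ and using (\ref{r1}) and (\ref{r2}) gives $\kappa D_t\le C\sqrt{tD_t}+Ct$. Thus $\|\Delta P_tv\|_2^2\le D_t/t$ stays bounded as $t\to0$, and $v\in D(\Delta)$.
\end{proof}

Define a symmetric operator on vector fields by
\[ \LL V=a(w)V+(A'(w)-a(w))\ip V\nu\nu. \]
It satisfies $0\le\LL\le a(w)$, and it is the identity on $\{w\le T\}$.

\begin{proposition}\label{key}
Let $f$ solve (\ref{eq}) with $h\in W^{1,2}_{loc}$. Let $\beta$ be a nondecreasing, Lipschitz, piecewise $C^1$ function with $\beta(0)=0$. Then $w\in W^{1,2}_{loc}$, and for every compactly supported Lipschitz function $\eta\ge0$,
\begin{equation}\label{keyineq}
\int\eta\,\beta'(w)\ip{\LL\nabla w}{\nabla w}+\int\beta(w)\ip{\LL\nabla w}{\nabla\eta}+\int\eta\,\beta(w)\big(\ip{\nabla h}\nu+KA(w)\big)\le0.
\end{equation}
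\end{proposition}
\begin{proof}
The inequality is linear in $\eta$. By Lemma \ref{reg} we may therefore work in a model space and assume that $f\in D(\Delta)$. Since $\nabla w=0$ almost everywhere on each level set of $w$, we may also assume, by approximation, that $\beta$ is smooth and vanishes near $0$. Put $b(t)=\beta(t)/t$. We omit the argument $w$ from $A,a,\beta,b$ and their derivatives.

Let $U=a\nabla f$, $V=\eta b\nabla f$ and $\zeta=\eta ab$. Since $wa'$ and $wb'$ are bounded, both fields have divergence in $L^2$, given by the product rule. Thus
\[ \dv U\,\dv V=\zeta(\Delta f)^2+\Delta f\ip{\nabla f}{\nabla\zeta}+\ip{\nabla a}{\nabla f}\ip{\nabla(\eta b)}{\nabla f}. \]
Lemma \ref{bochner} with $c=ab$ gives
\begin{equation}\label{k1}
-\int\eta\beta\ip{\nabla h}\nu=\int\dv U\,\dv V\ge\int Q+K\int\eta A\beta,
\end{equation}
where
\[ Q=\zeta|H|^2+w\ip{\nabla w}{\nabla\zeta}+\ip{\nabla a}{\nabla f}\ip{\nabla(\eta b)}{\nabla f}. \]
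Write $\nabla w=n\nu+e$ with $e\perp\nu$. As $H$ is symmetric and $H\nu=\nabla w$, we have $|H|^2\ge n^2+2|e|^2$. The terms of $Q$ containing $\nabla\eta$ add up to $\beta\ip{\LL\nabla w}{\nabla\eta}$. The other terms are at least $\eta$ times
\begin{align*}
&ab(n^2+2|e|^2)+w(a'b+ab')(n^2+|e|^2)+w^2a'b'n^2\\
&\qquad=A'\beta'n^2+(a\beta'+bA')|e|^2\ \ge\ \beta'\ip{\LL\nabla w}{\nabla w}.
\end{align*}
Inserting this in (\ref{k1}) proves the proposition.
\end{proof}

We now choose $\beta$. For $q\in(2,9/4]$ put $\tau=1-2/q\in(0,1/9]$ and
\[ \beta_q(t)=(1+t)^\tau-(1+t)^{-1/2},\qquad\varrho_q(t)=\min\{\tau^{-1}(1+t)^{1+\tau},\ 2(1+t)^{7/4}\}. \]
The function $\beta_q$ is increasing and concave, and
\begin{equation}\label{beta}
1-(1+t)^{-1/2}\le\beta_q(t)\le\min\{t,(1+t)^\tau\},\qquad\beta_q^2\le\varrho_q\,\beta_q'.
\end{equation}
So for $\beta=\beta_q$ and any vector field $V$, the Cauchy--Schwarz inequality gives
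\begin{equation}\label{CS}
\beta(w)|\ip{\LL\nabla w}V|\le\big(\beta'(w)\ip{\LL\nabla w}{\nabla w}\big)^{1/2}\big(a(w)\varrho_q(w)\big)^{1/2}|V|.
\end{equation}
Since $\varrho_q$ is increasing, (\ref{CS}) also holds for $\beta(t)=\beta_q((t-L)_+)$ with $L\ge0$.

\begin{lemma}\label{cost}
Suppose $\mu(M)+\int_M\Phi(w)\le E$. Let $\xi$ have bounded gradient, and suppose that $\delta:=(q-2)^{-1}\int_M|\nabla\xi|^q\le1$. Then, with $C$ depending only on $E$,
\begin{gather}
\int_Ma(w)\varrho_q(w)|\nabla\xi|^2\le C\big(T\delta^{1/2}+\kappa^{1/8}\|\nabla\xi\|_\infty^2\big),\label{c1}\\
\int_Ma(w)\varrho_q(w)\le C,\qquad\int_{\{w>T\}}a(w)\varrho_q(w)\le CT^{-1/4}.\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{A}) we have $\int(1+w)\le C$, $\kappa\int(1+w)^2\le C$ and
\[ a(w)\varrho_q(w)\le3T\tau^{-1}(1+w)^\tau+2\kappa(1+w)^{7/4}. \]
H\"older's inequality and the bound $\tau^{-\tau}\le2$ give
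\[ \tau^{-1}\int(1+w)^\tau|\nabla\xi|^2\le C\tau^{-1}(q\tau\delta)^{1-\tau}\le C\delta^{1/2},\qquad\kappa\int(1+w)^{7/4}\le C\kappa^{1/8}. \]
This proves (\ref{c1}). For $t\ge1$ we have $a(t)\varrho_q(t)\le16\,t^{-1/4}\Phi(t)$, which gives (\ref{c2}).
\end{proof}

\section{Removable singularities}

The following lemma gives the last assertion of Theorem \ref{remove}.

\begin{lemma}\label{mink}
Let $Z$ be a closed subset of a compact metric measure space, with $\mu(Z_r)=o(r^2)$. Then there are Lipschitz functions $\xi_j$ with values in $[0,1]$ that vanish near $Z$, tend to $1$ off $Z$, and satisfy (\ref{thin}).
\end{lemma}
\begin{proof}
Given $\theta>0$, choose $r_0<\theta$ with $\mu(Z_r)\le\theta r^2$ for $r\le r_0$. Choose $s\in(0,1/4]$ with $r_0^{-s}\le2$. Let $q=2+s$ and
\[ \xi=\cut\big(2(\dist(\cdot,Z)/r_0)^s-1\big). \]
This function vanishes near $Z$ and equals $1$ outside $Z_{r_0}$. Summing over dyadic shells,
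\[ \int|\nabla\xi|^q\le C\theta s^qr_0^{-s}\sum_{k\ge0}2^{-ks(q-1)}\le C\theta s. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{remove}]
We proceed in three steps. Note that $\|\nabla\xi_j\|_2\to0$ by H\"older's inequality. Let $\delta_j$ be the quantity in (\ref{thin}).

\subsubsection*{Step 1} The Sobolev space of $\overline M$.

Let $\W$ be the Hilbert space of $f\in W^{1,2}_{loc}(M)$ with $f,|\nabla f|\in L^2(M)$. If $f\in\W$ is bounded, then $\xi_jf\to f$ in $\W$. Hence Lipschitz functions with compact support in $M$ are dense in $\W$. The set $M$ is open and has full measure in $\overline M$. By locality of the gradient, $\W=W^{1,2}(\overline M)$ isometrically.

Suppose $f\in\W$ and $|\nabla f|\le1$. Then $f$ has a continuous representative by (F1). For $x\in M$ and small $r$, truncate $f-f(x)$ between $\pm(r-d(x,\cdot))_+$ and view the result on a model space. This shows that $f$ is $1$-Lipschitz near $x$. As $M$ is a length space, $f$ is $1$-Lipschitz on $M$, and hence on $\overline M$. The measure is finite, so it remains to prove (\ref{BE}) for the Laplacian of $\W$.

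\subsubsection*{Step 2} A gradient bound.

Put $K^-=\max\{-K,0\}$ and fix $\lambda>K^-$.

\begin{claim}
Let $f_0$ be bounded and Lipschitz, and let $f\in D(\Delta)$ be the solution of $\Delta f=\lambda(f-f_0)$. Then $f$ and $|\nabla f|$ are bounded.
\end{claim}

Let $L=\lambda\|\nabla f_0\|_\infty/(\lambda-K^-)$ and $T=\max\{1,L\}$. Choose $\kappa_j\to0$ with $\kappa_j^{1/8}\|\nabla\xi_j\|_\infty^2\to0$. An index $j$ marks the objects of Section 3 built from $T$, $\kappa_j$ and $q_j$. Let $f_j\in\W$ minimize
\[ v\mapsto\int\Phi_j(|\nabla v|)+\frac\lambda2\int(v-f_0)^2, \]
and write $w_j=|\nabla f_j|$. Truncation gives $|f_j|\le\|f_0\|_\infty$, and comparison with $f_0$ gives $\int\Phi_j(w_j)\le\int|\nabla f_0|^2$. The function $f_j$ solves (\ref{eq}) with $h_j=\lambda(f_j-f_0)$, for all test functions in $\W$. Moreover
\[ \ip{\nabla h_j}{\nu_j}+KA_j(w_j)\ge(\lambda-K^-)(w_j-L). \]

Apply Proposition \ref{key} with $\eta=\xi_j^2$ and $\beta(t)=\beta_j((t-L)_+)$. By (\ref{CS}), the first two integrals in (\ref{keyineq}) sum to at least $-\int a_j(w_j)\varrho_j(w_j)|\nabla\xi_j|^2$. Lemma \ref{cost} now yields
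\[ (\lambda-K^-)\int\xi_j^2\,\beta_j\big((w_j-L)_+\big)(w_j-L)_+\le C\big(T\delta_j^{1/2}+\kappa_j^{1/8}\|\nabla\xi_j\|_\infty^2\big)\to0. \]
By the lower bound in (\ref{beta}), $\xi_j^2(w_j-L)_+\to0$ in $L^1$.

Let $U_j=a_j(w_j)\nabla f_j$. Then $|U_j|\le2T+\kappa_jw_j$, and $\kappa_jw_j\to0$ in $L^2$ by (\ref{A}). Along a subsequence, $f_j\rightharpoonup\tilde f$ and $U_j\rightharpoonup U$ weakly in $L^2$. The limits satisfy $|U|\le2T$ and
\begin{equation}\label{limit}
\int\ip U{\nabla v}=-\lambda\int(\tilde f-f_0)v\qquad\text{for all }v\in\W.
\end{equation}
Since $|U_j-\nabla f_j|\le(w_j-T)_+$, we have
\[ \nabla(\xi_j^2f_j)-\xi_j^2U_j\to0\quad\text{in }L^1. \]
Also $\xi_j^2f_j\rightharpoonup\tilde f$ and $\xi_j^2U_j\rightharpoonup U$. Passing to the limit in (F1) on small balls shows that $\tilde f$ is locally Lipschitz.

For a bounded, compactly supported field $V$ with $\dv V\in L^2$, integration by parts now gives $\int\ip UV=-\int\tilde f\dv V=\int\ip{\nabla\tilde f}V$. These fields are dense in $L^2$, since they include the fields $\eta\nabla v$ on each model space, with $\eta$ Lipschitz of small support and $v\in D(\Delta)$ Lipschitz. So $\nabla\tilde f=U$ and $\tilde f\in\W$. By (\ref{limit}) we have $\tilde f=f$, and the claim follows.

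\subsubsection*{Step 3} Bochner's inequality.

Let $f$ be as in the claim, so that $w$ and $\Delta f$ are bounded. Apply (\ref{B}) with $\zeta=\xi_j^2$ and $\Theta=|\nabla w|^2$. Young's inequality bounds $\int\xi_j^2|\nabla w|^2$ uniformly in $j$, so $\nabla w\in L^2(M)$.

Both sides of (\ref{B}) with $\Theta=(\Delta f)^2/N$ are now continuous in $\zeta\in\W$. By the density in Step 1, this inequality holds for all nonnegative $\zeta\in\W$. Take $\zeta=\psi$ as in (\ref{BE}). Since $w^2$ and $\psi\Delta f$ lie in $\W$, we may integrate by parts, and we obtain (\ref{BE}) for $f$.

Finally, let $f\in D(\Delta)$ be arbitrary with $\Delta f\in\W$. Approximate $f-\Delta f/\lambda$ in $\W$ by bounded Lipschitz functions. The corresponding solutions converge to $f$ in $\W$, and their Laplacians converge to $\Delta f$ in $\W$. Inequality (\ref{BE}) passes to the limit.
\end{proof}

\section{Lifts}

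We assume throughout that $\Gamma$ is nontrivial and that $X$ is not a point, as otherwise there is nothing to prove.

\subsection{Lifts at small energy}

\begin{proof}[Proof of Theorem \ref{small}]
After rescaling we may assume that $r=1$, $\mu(2B)=1$, $\sigma=1$ and $K\le0$. Constants $C$ depend only on $K$ and $N$. Constants $C'$ may depend on all the data, but not on the indices $\lambda$ and $j$. By (F1) there is $y_0\in Y$ with
\begin{equation}\label{y0}
\int_{2B}d(u,y_0)\le C\varepsilon.
\end{equation}
Fix $z_0\in\phi^{-1}(y_0)$. In Steps 1--5 the group $\Gamma$ is finite.

\subsubsection*{Step 1} Approximating coverings.

We use Lipschitz truncation, as in \cite{AF}. Embed $Y$ isometrically in $\ell^\infty$. Let $E_\lambda=\{\M g_u>\lambda\}$, where $\M$ is the maximal operator. By (F1), $u$ is $C'\lambda$-Lipschitz on $X\setminus E_\lambda$ minus a null set. Extend this restriction to a $C'\lambda$-Lipschitz map $X\to\ell^\infty$. We have
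\[ \int_0^\infty\lambda\,\mu(E_\lambda)\,\ud\lambda=\tfrac12\|\M g_u\|_2^2<\infty,\qquad\int_2^\infty\frac{\ud\lambda}{\lambda\log\lambda}=\infty. \]
Hence there is a sequence $\lambda_j\uparrow\infty$ with
\begin{equation}\label{log}
\lambda_j^2\log\lambda_j\;\mu(E_{\lambda_j})\to0.
\end{equation}
Let $u_j:X\to\ell^\infty$ be the corresponding Lipschitz maps. For almost every $x$ we have $u_j(x)=u(x)$ for all large $j$.

Let $\Omega_j=\{\dist(u_j,Y)<10\}$ and
\[ M_j=\{(x,z)\in\Omega_j\times\widehat Y:\|u_j(x)-\phi(z)\|<10\}/\!\sim, \]
where $(x,z)\sim(x,z')$ if $d(z,z')<20$. This is an equivalence relation because $\phi$ preserves distances smaller than $50$.

Each $z\in\widehat Y$ defines a section $s_z(x)=[x,z]$ over the open set $\{\|u_j-\phi(z)\|<10\}$. Two such sections agree either on all of their common domain or nowhere. The sections $s_{\gamma z}$, $\gamma\in\Gamma$, are disjoint and exhaust the fibres over their domain. Thus $M_j\to\Omega_j$ is a covering with $|\Gamma|$ sheets, and $M_j$ is locally $\RCD(K,N)$ with the lifted structure. If $u_j(x)=u(x)$, the fibre over $x$ is identified with $\phi^{-1}(u(x))$. We regard functions on $X$ also as functions on $M_j$.

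The function $\xi_j=\cut(3-\dist(u_j,Y))$ has compact support in $\Omega_j$ and tends to $1$ almost everywhere. It satisfies $|\nabla\xi_j|\le C'\lambda_j\mathbf 1_{E_{\lambda_j}}$. Put $q_j=2+1/\log\lambda_j$, so that $\lambda_j^{q_j}=e\lambda_j^2$. By (\ref{log}),
\[ \delta_j:=\frac1{q_j-2}\int_{M_j}|\nabla\xi_j|^{q_j}\to0. \]
Choose $T_j\to\infty$ slowly and $\kappa_j\to0$ rapidly, so that
\begin{equation}\label{param}
T_j\delta_j^{1/2}+T_j^2\|\nabla\xi_j\|_1+\kappa_j^{1/8}\lambda_j^2\to0.
\end{equation}
An index $j$ again marks the associated objects of Section 3.

\subsubsection*{Step 2} A Dirichlet problem.

For $y\in Y$ put $\theta_{j,y}=\cut(2-\|u_j-y\|)$. Then $\xi_j=1$ on the support of $\theta_{j,y}$, and
\begin{equation}\label{theta}
|\nabla\theta_{j,y}|\le g_u+C'\lambda_j\mathbf 1_{E_{\lambda_j}}.
\end{equation}
The last term tends to $0$ in $L^2$. Let $k_j$ be the function on $M_j$ that equals $\theta_{j,y_0}$ on the image of $s_{z_0}$ and $0$ elsewhere. It is locally Lipschitz.

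Write $M_j(V)$ for the part of $M_j$ over a set $V\subset X$. Minimize $\int_{M_j(2B)}\Phi_j(|\nabla f|)$ among Sobolev functions $f$ on $M_j(2B)$ that equal $k_j$ almost everywhere outside $M_j(B)$. Truncation and the direct method give a minimizer $f_j$ with $0\le f_j\le1$. It solves (\ref{eq}) with $h=0$ in $M_j(B)$. With $w_j=|\nabla f_j|$, comparison with $k_j$ gives, for large $j$,
\begin{equation}\label{energy}
\int_{M_j(2B)}\Phi_j(w_j)\le\varepsilon^2.
\end{equation}

Let $w_j^*(x)$ be the maximum of $w_j$ on the fibre over $x\in2B$, with $w_j^*=0$ outside $\Omega_j$. Put $v_j=\min\{w_j^*,T_j\}$. By (\ref{A}),
\begin{equation}\label{split}
\int_{2B}v_j^2\le2\varepsilon^2,\qquad\int_{2B}(w_j^*-v_j)\le2\varepsilon^2/T_j\to0.
\end{equation}

\subsubsection*{Step 3} A gradient bound in the limit.

Let $\Psi_j(t)=\int_0^{\min\{t,T_j\}}\beta_j(s)\,\ud s$. For $x\in B$ define
\[ G_j(x)=\xi_j(x)^2\sum_{\hat x\in M_j(\{x\})}\Psi_j(w_j(\hat x)). \]
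By (\ref{beta}) we have $\Psi_j\le\Phi_j$ and $G_j\le|\Gamma|(1+v_j)^{10/9}$, and also
\begin{equation}\label{vG}
\xi_j^2v_j\le C(1+G_j).
\end{equation}
So a subsequence of $G_j$ converges weakly in $L^{3/2}(B)$ to some $G\ge0$ with $\int_BG\le\varepsilon^2$. Note that $|\Gamma|$ does not appear in this last bound.

\begin{claim}
If $\psi\ge0$ is Lipschitz with compact support in $B$ and $\Delta\psi\in L^\infty$, then
\begin{equation}\label{sub}
\int G\,(\Delta\psi+2|K|\psi)\ge0.
\end{equation}
\end{claim}

In proving the claim we integrate over $M_j(B)$, and we omit the index $j$ and the argument $w_j$. Choose a Lipschitz function $\chi$ with values in $[0,1]$ and compact support in $B$, equal to $1$ on the support of $\psi$. Put
\[ I=\int\chi^2\xi^2\beta'\ip{\LL\nabla w}{\nabla w}. \]
Proposition \ref{key} with $\eta=\chi^2\xi^2$, together with (\ref{CS}), gives
\[ I\le2I^{1/2}\Big(\int a\varrho\,|\nabla(\chi\xi)|^2\Big)^{1/2}+|K|\int A\beta. \]
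Here $A\beta\le2\Phi$. By Lemma \ref{cost} and (\ref{param}) it follows that $I\le C'$.

Next take $\eta=\psi\xi^2$ in (\ref{keyineq}) and drop the first term. This gives
\begin{equation}\label{s1}
\int\xi^2\beta\ip{\LL\nabla w}{\nabla\psi}\le|K|\int\psi\xi^2A\beta+C'I^{1/2}\Big(\int a\varrho\,|\nabla\xi|^2\Big)^{1/2}.
\end{equation}
The last term tends to $0$ by (\ref{c1}) and (\ref{param}). The set $\{w>T\}$ contributes $O(T^{-1/8})$ to the left side, by (\ref{CS}) and (\ref{c2}). It contributes $o(1)$ to the first term on the right, because $\beta(t)/t\to0$ as $t\to\infty$, uniformly in $j$.

On $\{w\le T\}$ we have $\beta\LL\nabla w=\nabla(\Psi(w))$, and $A\beta\le2\Psi$ by concavity of $\beta$. On $\{w>T\}$ we have $\nabla(\Psi(w))=0$. Since $\Psi\le T^2$, summing (\ref{s1}) over the fibres gives
\[ -\int_BG_j\Delta\psi=\int_B\ip{\nabla G_j}{\nabla\psi}\le2|K|\int_BG_j\psi+C'T_j^2\|\nabla\xi_j\|_1+o(1). \]
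The claim follows from (\ref{param}).

We deduce that
\begin{equation}\label{Gbound}
G\le C\quad\text{almost everywhere in }\tfrac14B.
\end{equation}
Take $\chi$ from (F3) for the ball $B$. For $x\in\frac14B$ let $J(t)=\int G\chi\,\mathsf p_t(x,\cdot)$. The derivatives of $\chi$ vanish within distance $1/4$ of $x$. At larger distances, $\mathsf p_t(x,\cdot)$ and its gradient are bounded by $C$ for all $t\le1$, by (F2). So (\ref{sub}) with $\psi=\chi\,\mathsf p_t(x,\cdot)$ gives $J'\ge-2|K|J-C$ on $(0,1]$. As $J(1)\le C$, we get $P_t(\chi G)\le C$ on $\frac14B$ for $t\le1$. Letting $t\to0$ proves (\ref{Gbound}).

\subsubsection*{Step 4} Selecting a sheet.

Choose a finite set $\mathcal Z\subset\widehat Y$ such that the open unit balls about its points cover $\widehat Y$. For $z\in\mathcal Z$ let
\[ F_{j,z}=\theta_{j,\phi(z)}\cdot(f_j\circ s_z), \]
extended by zero to $2B$. By (\ref{theta}) and (\ref{split}), $|\nabla F_{j,z}|$ is at most the sum of a sequence bounded in $L^2$ and a sequence tending to $0$ in $L^1$. By the consequences of (F1), a subsequence converges almost everywhere in $B$ to a function $F_z\in N^{1,2}_{loc}(B)$, for each $z\in\mathcal Z$.

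It follows that, for almost every $x\in B$, the restrictions of $f_j$ to the fibre $\phi^{-1}(u(x))$ converge to a function $f(x,\cdot)$. It satisfies
\begin{equation}\label{chart}
f(x,z')=F_z(x)\qquad\text{whenever }z'\in\phi^{-1}(u(x)),\ z\in\mathcal Z,\ d(z,z')<1.
\end{equation}

Let $m(x)\ge m'(x)$ be the two largest values of $f(x,\cdot)$, counted with multiplicity. Let $m_j(x)\ge m_j'(x)$ be the two largest values of $\xi_j^2f_j$ on the fibre over $x$, set to $0$ outside $\Omega_j$. Then $m_j\to m$ and $m_j'\to m'$ almost everywhere. The functions $m_j$ and $m_j'$ are Sobolev, with gradients at most $\xi_j^2w_j^*+2|\nabla\xi_j|$. Pass to the limit in (F1), using (\ref{split}), (\ref{vG}) and (\ref{Gbound}). We find that $m$ and $m'$ have locally $C$-Lipschitz representatives on $\frac14B$. These are $C$-Lipschitz on $\frac1{16}B$.

Let $S_j(x)$ be the maximum of $\xi_j^2|f_j-k_j|$ on the fibre over $x$, again set to $0$ outside $\Omega_j$. By (\ref{theta}) and (\ref{split}), $\int_{2B}|\nabla S_j|\le C\varepsilon+o(1)$. The function $S_j$ vanishes on $2B\setminus B$. This set has measure at least $1/C$, because $\diam X\ge4$. Hence (F1) gives $\int_{2B}S_j\le C\varepsilon+o(1)$.

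Since $k_j$ is nonzero at no more than one point of each fibre, we have $m_j\ge\theta_{j,y_0}-S_j$ and $m_j'\le S_j$. Together with (\ref{y0}), this gives
\[ \int_B\big((1-m)+m'\big)\le C\varepsilon. \]
By the Lipschitz bound and doubling, if $\varepsilon=\varepsilon(K,N)$ is small enough, then
\begin{equation}\label{gap}
m\ge\tfrac9{10}\quad\text{and}\quad m'\le\tfrac1{10}\qquad\text{on }B':=\tfrac1{32}B.
\end{equation}

\subsubsection*{Step 5} The lift for finite $\Gamma$.

For $x\in B'$, call a point $z'\in\phi^{-1}(u(x))$ \emph{selected} if, for all $z\in\mathcal Z$ and $\gamma\in\Gamma\setminus\{1\}$,
\[ d(z,z')<1\ \Rightarrow\ F_z(x)\ge\tfrac9{10},\qquad d(z,\gamma z')<1\ \Rightarrow\ F_z(x)\le\tfrac1{10}. \]
Each $x$ has at most one selected point. By (\ref{chart}) and (\ref{gap}), almost every $x$ has one. Let $\hat u(x)$ be the selected point if it exists, and any point of $\phi^{-1}(u(x))$ otherwise.

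Along almost every curve in $B'$, the maps $u$ and $F_z$ are continuous and a selected point exists at a dense set of times. Along such a curve, the pairs consisting of a time and its selected point form a closed set. Since $\widehat Y$ is compact, a selected point exists at every time and varies continuously. By Lemma \ref{unique}, $\hat u$ is a lift.

\subsubsection*{Step 6} Residually finite $\Gamma$.

Choose decreasing normal subgroups $\Gamma_i$ of finite index with trivial intersection. In $\widehat Y/\Gamma_i$, distinct points of a fibre are still at distance at least $100$, which is all that Steps 1--5 require. So there are lifts $\hat u_i:B'\to\widehat Y/\Gamma_i$.

Let $z_i$ be the image of $z_0$ in $\widehat Y/\Gamma_i$. Since $g_{\hat u_i}=g_u$, by (F1) and (\ref{y0}) we may compose $\hat u_i$ with a deck transformation so that
\[ \dashint_{B'}d(\hat u_i,z_i)\le C\varepsilon\le\tfrac13. \]
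Then $\hat u_i$ and the projection of $\hat u_{i+1}$ are both within distance $1$ of $z_i$ on a set of positive measure. They agree on that set, and hence almost everywhere.

In particular $d(\hat u_i,z_i)$ increases with $i$, and it is bounded at almost every $x$ by monotone convergence. Bounded subsets of $\phi^{-1}(u(x))$ are finite. So for almost every $x$ there is a unique point $\hat u(x)\in\phi^{-1}(u(x))$ that projects to every $\hat u_i(x)$. Where no such point exists, let $\hat u(x)$ be any point of $\phi^{-1}(u(x))$.

Almost every curve $c$ passes through a point $x$ of the first kind, and all the $\hat u_i$ are continuous along it. The continuous lift of $u\circ c$ through $\hat u(x)$ then projects to $\hat u_i\circ c$ for every $i$. It therefore equals $\hat u\circ c$. Lemma \ref{unique} completes the proof.
\end{proof}

\subsection{Branched coverings}

\begin{proposition}\label{cover}
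Let $X$ be a compact $\RCD(K,N)$ space and $Z\subset X$ a closed set with $\mu(Z_r)=o(r^2)$. Then $X\setminus Z$ is connected. Let $M\to X\setminus Z$ be a connected regular covering with residually finite deck group $\Lambda$, equipped with the lifted length metric and measure. Then its completion $\widehat X$ is $\RCD(K,N)$, the group $\Lambda$ acts properly on $\widehat X$, and $\widehat X/\Lambda=X$.
\end{proposition}
\begin{proof}
Take $\xi_j$ from Lemma \ref{mink}. Let $d'\ge d$ be the possibly infinite length metric of $X\setminus Z$. For $x\notin Z$ and $R>0$, the function $v=\min\{d'(x,\cdot),R\}$ is locally $1$-Lipschitz off $Z$. The sequence $\xi_jv$ is Cauchy in $W^{1,2}(X)$, so $v\in W^{1,2}(X)$ and $|\nabla v|\le1$. Thus $v$ is $1$-Lipschitz for $d$, and $d'=d$. In particular $X\setminus Z$ is connected. By path lifting, the projection extends to $\pi:\widehat X\to X$, with
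\begin{equation}\label{quot}
d(\pi(x),\pi(x'))=\inf_{\gamma\in\Lambda}d(x,\gamma x').
\end{equation}

Let $\Lambda'$ be a normal subgroup of finite index in $\Lambda$. The functions $\xi_j$ lift to compactly supported functions on $M/\Lambda'$ that satisfy (\ref{thin}). By Theorem \ref{remove}, the completion $X'$ of $M/\Lambda'$ is $\RCD(K,N)$.

Fix $o\in M$ and $s>0$ such that $B(\pi(o),2s)$ misses $Z$ and is evenly covered. Suppose $\gamma_1,\dots,\gamma_k\in\Lambda$ are distinct and move $o$ by at most $R$. Choose $\Lambda'$ so that they remain distinct in $\Lambda/\Lambda'$, and let $o'$ be the image of $o$ in $X'$. The balls $B(\gamma_lo',s)$ are disjoint, have equal measure, and lie in $B(o',R+s)$. The Bishop--Gromov inequality in $X'$ gives $k\le C(K,N,R,s)$. So $\Lambda$ acts properly. By (\ref{quot}), the complete space $\widehat X/\Lambda$ is $X$.

Any element of $\Lambda$ that moves some point by less than $1$ is conjugate to an element of the finite set $\{\gamma:d(o,\gamma o)\le2\diam X+1\}$. Choose $\Lambda'$ meeting this set only in the identity. Then $\widehat X\to\widehat X/\Lambda'=X'$ is an unbranched covering that locally preserves distance and measure. A connected covering of an $\RCD(K,N)$ space is $\RCD(K,N)$ \cite{MW}, and the proposition follows.
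\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the closed set of points with no neighbourhood on which $u$ has a lift. By Theorem \ref{small}, for all $x\in Z$ and $r\le\min\{1,\diam(X)/4\}$,
\[ \mu(B(x,2r))\le\frac{r^2}{\varepsilon^2\sigma^2}\int_{B(x,2r)}g_u^2. \]
Sum over a maximal disjoint family of such balls and use doubling. This gives
\[ \mu(Z_r)\le C\sigma^{-2}r^2\int_{Z_{2r}}g_u^2. \]
Hence $\mu(Z)=0$, and then the same inequality shows that $\mu(Z_r)=o(r^2)$.

By Lemma \ref{unique}, the germs of lifts of $u$ form a principal $\Gamma$-bundle over $X\setminus Z$. Let $M$ be a component of this bundle and $\Gamma_u\le\Gamma$ its stabilizer. Evaluating germs gives an equivariant map $\hat u\in N^{1,2}_{loc}(M;\widehat Y)$ with $\phi\circ\hat u=u\circ\pi$ and $g_{\hat u}=g_u\circ\pi$. Proposition \ref{cover} gives $\widehat X$ and (1).

By properness, $\pi$ has bounded multiplicity on bounded sets. The functions $1-\xi_j\circ\pi$ then show that $\widehat X\setminus M$ has zero $2$-capacity, so almost every curve avoids it. Thus $g_u\circ\pi\in L^p_{loc}(\widehat X)$ is a $2$-weak upper gradient of $\hat u$ on all of $\widehat X$. By (F1), $\hat u$ has a representative in $N^{1,p}_{loc}(\widehat X;\widehat Y)$. This proves (2).

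The group $\Gamma_u$ acts properly and cocompactly on a length space, so it is finitely generated by the \v Svarc--Milnor lemma. If $K>0$, then $\widehat X$ is compact and $\Gamma_u$ is finite. This proves (3).

If $\Gamma$ is torsion free, the point stabilizers, being finite, are trivial. The action is then free and proper, so $\pi$ is an unbranched covering. This proves (4).
\end{proof}

\section{Stability and existence of minimizers}

\begin{proof}[Proof of Theorem \ref{homotopy}]
Let $\widetilde X$ and $\widetilde Y$ be the universal covers, and put $\Gamma=\pi_1(Y)$. The space $\widetilde X$ is a simply connected $\RCD(K,N)$ space \cite{MW,Wa}. Its deck group $\pi_1(X)$ is finitely generated because $X$ is compact.

(1) Apply Theorem \ref{main} with $\widehat Y=\widetilde Y$. The covering $\widehat X\to X$ is unbranched, so it is covered by $\widetilde X$. Composing with $\hat u$ gives a lift $\tilde u\in N^{1,p}_{loc}(\widetilde X;\widetilde Y)$. By Lemma \ref{unique}, this lift is unique up to $\Gamma$, and the formula $\tilde u\circ\alpha=u_*(\alpha)\circ\tilde u$ for $\alpha\in\pi_1(X)$ defines a homomorphism $u_*$.

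(2) We follow the classical argument of \cite{SY}. Fix $z_0\in\widetilde Y$, a ball $B_0\subset\widetilde X$ and a finite generating set $S$ of $\pi_1(X)$. Let $D$ be a ball containing $B_0$ and $\alpha B_0$ for all $\alpha\in S$. By (F1) and the compactness of $Y$, we may choose the lifts $\tilde u_k$ so that $\int_Dd(\tilde u_k,z_0)$ is bounded. For $\alpha\in S$ we then have
\[ \mu(B_0)\,d\big((u_k)_*(\alpha)z_0,z_0\big)\le2\int_Dd(\tilde u_k,z_0). \]
So only finitely many homomorphisms occur among the $(u_k)_*$.

Suppose $\rho$ occurs infinitely often. By Rellich's theorem, a subsequence of the corresponding lifts converges in $L^1_{loc}$ to a $\rho$-equivariant map in $N^{1,p}_{loc}(\widetilde X;\widetilde Y)$. This map lifts $u$, so $\rho$ is conjugate to $u_*$.

(3) By \cite[Theorem 1.2 and Proposition 3.4]{S1}, two maps $u,v$ are $p$-quasihomotopic if and only if $(u,v)$ has a Newtonian lift to the diagonal cover $(\widetilde Y\times\widetilde Y)/\Gamma$ of $Y\times Y$. We show that this happens exactly when $u_*$ and $v_*$ are conjugate.

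If they are conjugate, choose $\tilde u$ and $\tilde v$ so that $u_*=v_*$. Then $(\tilde u,\tilde v)$ descends to the required lift. Conversely, suppose a lift exists, and pull it back to $\widetilde X$. For some $\gamma\in\Gamma$ it agrees with the class of $(\tilde u,\gamma\tilde v)$ on a set of positive measure. By the proof of Lemma \ref{unique}, the two agree almost everywhere. Invariance under $\pi_1(X)$ then gives $u_*=\gamma v_*\gamma^{-1}$.

Since $Y$ is a classifying space for $\Gamma$, homotopy classes of continuous maps $X\to Y$ correspond bijectively to isomorphism classes of principal $\Gamma$-bundles over $X$. These in turn correspond to conjugacy classes of homomorphisms $\pi_1(X)\to\Gamma$. Each homotopy class contains a Lipschitz map, because $Y$ is bi-Lipschitz equivalent to a Lipschitz neighbourhood retract in a Euclidean space. For a Lipschitz map, $u_*$ is the usual induced homomorphism. This proves the bijection.

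Finally, take a minimizing sequence in a $p$-quasihomotopy class. By Rellich's theorem, a subsequence converges in $L^p$ to some $u\in N^{1,p}(X;Y)$. By (2) and the classification just proved, $u$ belongs to the class. The $p$-energy is lower semicontinuous \cite[Theorem 7.3.9]{HKST}, so $u$ is a minimizer.
\end{proof}

\end{document}
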